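\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\niu}{n_{\rm IU}}
\newcommand{\TV}{{\rm TV}}

\begin{document}

\title{A phase transition in the efficiency of intersection-union tests
for functional bio-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Equivalence of two mean curves is usually established by the
intersection-union principle, that is, by two one-sided tests at every time
point. We ask how many observations can be saved by any other test that keeps
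its level on the whole null hypothesis. For Gaussian data with a covariance
kernel of effective dimension $D$, the answer depends on the fraction $\eps$ of
the equivalence band on which high power is required, and it changes abruptly at
$\eps=\sqrt2-1$. Below this value the largest possible saving is a factor of
exact order $\sqrt D$, and we construct a test that achieves it. Above this
value no test saves more than a factor $D^{o(1)}$, whatever the kernel. If all
partial correlations are non-negative, the saving is at most of order
$(\log D)^2$, even for a test designed for one single alternative.
\end{abstract}

\section{Introduction}

An equivalence trial has to show that the difference between two treatments lies
inside a prescribed region. For a scalar difference the standard tool is the two
one-sided tests procedure (TOST) of Schuirmann (1987). For a vector or a curve
one applies it to each coordinate and claims equivalence if all individual tests
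reject. By the intersection-union principle (Berger, 1982) this procedure keeps
its level without any adjustment for multiplicity. Fogarty and Small (2014)
developed it for functional data. Its power can be very low, because a single
unfavourable time point prevents a rejection.

Much work has therefore been spent on replacing it. Dette et al.\ (2018), for
regression curves, and Dette and Kokot (2020), for functional data, proposed
bootstrap tests based on the maximum deviation and reported large gains in
power. The level of these tests is established asymptotically for each fixed
parameter, not uniformly over the null hypothesis. In finite dimension, Berger
(1989) and Brown et al.\ (1997) constructed uniformly more powerful tests, whose
merits were disputed by Perlman and Wu (1999). Boulaguiem et al.\ (2025) and
Insolia et al.\ (2025) recalibrate the critical values. In the opposite
direction, the intersection-union test is optimal among monotone tests of
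one-sided hypotheses (Lehmann, 1952; Laska and Meisner, 1989), and Romano (2005)
gave an optimality theory for a scalar parameter. These results leave open the
question behind the whole discussion: how much smaller can a trial be made by
giving up the intersection-union principle?

Minimax theory answers questions of this kind for independent coordinates; see
Ingster and Suslina (2003), Chhor et al.\ (2024) and, for two composite
hypotheses, Blanchard et al.\ (2018) and Kania et al.\ (2025). Functional data
are strongly correlated, and we are not aware of published bounds that cover an
arbitrary covariance kernel.

This paper answers the question, up to a subpolynomial factor, for the class of
all Gaussian processes. Suppose that high power is required whenever the
difference of the mean curves stays in the central fraction $\eps$ of the
equivalence band. Let $D$ be the effective dimension of the kernel, which is at
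most of the order of its rank, and at most of order $\log p$ for $p$ endpoints.
We show that the largest factor by which any valid test can reduce the sample
size is
\[
\text{of order }\sqrt D\ \text{ if }\eps<\sqrt2-1,
\qquad
\text{at most }\exp\big(C\sqrt{\log D}\,\big)\ \text{ if }\eps>\sqrt2-1 .
\]
The critical value has two independent origins. Jung's theorem (Jung, 1901)
says that a Euclidean set of diameter $\sqrt2$ lies in a ball of radius $1$, and
this yields a new test below the critical value. The difference of two
independent Gaussian vectors is, in every norm, $\sqrt2$ times as large as each
of them, and this yields a lower bound for every kernel above it. The second
fact is a statistical counterpart of the extremal role of Hilbert space for Jung
constants (see Amir, 1985). We also show that the gain never exceeds the order
$\sqrt D$ at any single alternative, and that it is at most polylogarithmic for
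positively dependent data.

The lower bounds use the second moment method (Ingster and Suslina, 2003) and
random subsampling of a prior, known in information theory as soft covering
(Wyner, 1975; Han and Verd\'u, 1993). The main step is to find, for an arbitrary
kernel, a scale at which the subsampled prior has nearly Euclidean diameter.

Section~\ref{sec2} describes the model and the intersection-union test.
Section~\ref{sec3} contains the main theorem and the lower bounds, and
Section~\ref{sec4} the new test. All proofs are collected in the appendix.

\section{Formulation of the problem and state of the art}\label{sec2}

Let $\T$ be a compact metric space. The main cases are $\T=[0,1]$ and
$\T=\{1,\dots,p\}$. We observe two independent samples, each consisting of $n$
independent and identically distributed Gaussian elements of $C(\T)$. The mean
functions $\mu_1,\mu_2\in C(\T)$ are unknown and the covariance kernels are
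known. Equivalence means that $\theta=\mu_1-\mu_2$ lies strictly between two
given continuous functions $\kappa_l<\kappa_u$. After subtracting the centre of
this band and dividing by its half width, the hypotheses become
\begin{equation}\label{hyp}
H_0:\ \|\theta\|_\infty\ge1,\qquad H_1:\ \|\theta\|_\infty<1 .
\end{equation}
The difference of the sample means is
\begin{equation}\label{model}
\hat\theta=\theta+Z/\sqrt n ,
\end{equation}
where $Z\ne0$ is a centred Gaussian element of $C(\T)$ with standard deviation
$\sigma(\cdot)$. To avoid rounding we work with \eqref{model} for all real
$n>0$. For integer $n$, our lower bounds also hold for tests that use the
individual curves (Lemma~\ref{sub}).

Fix $\alpha,\beta\in(0,1/2)$. A test is \emph{valid} if its rejection
probability is at most $\alpha$ for every $\theta$ in $H_0$. For a set $\Theta$
of alternatives, let $n^*(\Theta)$ be the infimum of all $n$ for which some
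valid test has power at least $1-\beta$ on $\Theta$. This test may depend on
$\Theta$ and on the kernel. We are mainly interested in
\[
\Theta_\eps=\{\theta\in C(\T):\|\theta\|_\infty\le\eps\},\qquad 0\le\eps<1,
\]
and call $\eps$ the \emph{tolerance}.

The intersection-union test rejects $H_0$ whenever
\begin{equation}\label{iut}
|\hat\theta(t)|+z_\alpha\sigma(t)/\sqrt n<1\quad\text{for all }t\in\T,
\end{equation}
where $z_\alpha$ is the upper $\alpha$-quantile of the standard normal
distribution. It is valid, since a rejection requires the one-sided test at a
violating point to reject. Let $\niu(\Theta)$ be the infimum of all $n$ for
which \eqref{iut} has power at least $1-\beta$ on $\Theta$. Clearly
$n^*(\Theta)\le\niu(\Theta)$.

To describe the kernel we put
\[
W=\E\|Z\|_\infty,\qquad \bar\sigma=\|\sigma\|_\infty,\qquad
w(x)=\max_{S\subset\T,\ |S|\le e^x}\E\max_{t\in S}|Z(t)|\quad(x\ge1).
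\]
The \emph{effective dimension} $D(Z)$ is the smallest $x\ge1$ with
$w(x)\ge W/2$. It is always finite. It is at most $\log p$ for $p\ge3$
endpoints, and at most $d\log5$ for a kernel of rank $d$. We also use
\begin{equation}\label{R}
R=3+\bar\sigma\sqrt{D(Z)}/W\ \le\ 3+2\sqrt{D(Z)} .
\end{equation}
This quantity stays bounded exactly when the Bonferroni bound
$W\le4\bar\sigma\sqrt{D(Z)}$ has the correct order.

Throughout, $C$ denotes a positive constant that may change from line to line.
It depends only on $\alpha$, $\beta$ and, where they occur, on $\eps$ and
$\delta$. It never depends on $\T$ or on the kernel. Standard arguments
(Section~\ref{A1}) give
\begin{equation}\label{niu}
W^2/7\ \le\ \niu(\Theta_\eps)\ \le\ C\,W^2 .
\end{equation}

\begin{rem}
Our lower bounds assume known kernels, so they also hold in every larger model,
for example with unknown kernels or non-Gaussian curves. The test \eqref{iut}
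uses only the variance function.
\end{rem}

\section{The efficiency of the intersection-union test}\label{sec3}

The largest possible gain over the intersection-union test is
\[
\Lambda(D,\eps)=\sup\Big\{\frac{\niu(\Theta_\eps)}{n^*(\Theta_\eps)}
\ :\ D(Z)\le D\Big\},
\]
where the supremum extends over all $\T$ and all Gaussian processes $Z$. Our main
result is the following.

\begin{theorem}\label{main}
Let $D\ge3$.
\begin{itemize}
\item[(a)] If $0\le\eps<\sqrt2-1$, then
$C^{-1}\sqrt D\le\Lambda(D,\eps)\le C\sqrt D$.
\item[(b)] If $\sqrt2-1<\eps<1$, then
$1\le\Lambda(D,\eps)\le\exp\big(C\sqrt{\log D}\,\big)$.
\end{itemize}
The same bounds hold if the supremum is restricted to $\T=[0,1]$, or to
$\T=\{1,\dots,p\}$ with $D=\log p$.
\end{theorem}

Part (b) follows from a lower bound that holds for each individual kernel.

\begin{theorem}\label{wide}
If $\sqrt2-1<\eps<1$, then for every Gaussian process $Z$
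\[
n^*(\Theta_\eps)\ \ge\ W^2\exp\big(-C\sqrt{\log R}\,\big).
\]
\end{theorem}

Together with \eqref{niu}, this determines the minimax sample size for every
kernel up to a subpolynomial factor, and up to a constant if $R$ is bounded.

The upper bound in part (a) holds in a much stronger form, in which the
competing test needs power at only one alternative $\theta_1$, known in advance.
Let $\Delta=1-|\theta_1|$ be the distance of this alternative from the boundary,
and let $W_1,\bar\sigma_1,D_1,R_1$ be the quantities of Section~\ref{sec2} for
the process $Z/\Delta$.

We call $Z$ \emph{totally positive} if, for every finite set of points with
$\sigma(t)>0$, the covariance matrix has an inverse with non-positive
off-diagonal entries. This says that all partial correlations are non-negative
(Karlin and Rinott, 1983). Brownian motion, the Brownian bridge and the
Ornstein--Uhlenbeck process are examples.

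\begin{theorem}\label{single}
For every $\theta_1$ with $\|\theta_1\|_\infty<1$ we have
$\niu(\{\theta_1\})\le CW_1^2$. Moreover:
\begin{itemize}
\item[(a)] for every Gaussian process,
$n^*(\{\theta_1\})\ge C^{-1}W_1^2/\sqrt{D_1}$;
\item[(b)] for every totally positive process,
$n^*(\{\theta_1\})\ge C^{-1}W_1^2/(\log R_1)^2$.
\end{itemize}
\end{theorem}

\begin{rem}~
\begin{itemize}
\item[(a)] Both sides of the transition are met in applications. A trial with
limits $0.80$ and $1.25$, planned for a true ratio of $0.95$, has
$\eps\approx0.23$ on the logarithmic scale. The alternatives in Example~3.1 of
Dette and Kokot (2020) have $\|\theta\|_\infty\ge0.95$ in our normalization.
\item[(b)] Theorem~\ref{single}(a) is a square root relation between testing and
estimation. Jia and Polyanskiy (2025) proved a relation of this type, up to a
logarithm, for Euclidean separation in orthosymmetric convex sets.
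\item[(c)] We do not treat the critical value $\eps=\sqrt2-1$ itself. We also do
not know whether the subpolynomial factor in Theorem~\ref{main}(b) is necessary
for $\eps$ slightly above it. No attempt has been made to optimize constants.
\end{itemize}
\end{rem}

\section{A more efficient test for small tolerances}\label{sec4}

Let $0\le\delta<1$ and let $G\sim N(0,I_d)$. We call
$Z_0(t)=\langle G,v_t\rangle$ \emph{$\delta$-isotropic of rank $d$} if
$v:\T\to\R^d$ is continuous and
\begin{equation}\label{iso}
(1-\delta)|h|\le\sup_{t\in\T}|\langle h,v_t\rangle|\le|h|
\qquad\text{for all }h\in\R^d .
\end{equation}
Assume that $Z=Z_0+Z_1$, where $Z_1$ is independent of $Z_0$ and may be zero.
Put
\[
\rho_0=1-\eps-2\delta,\qquad \rho_1=\sqrt2\,\frac{\eps+\delta}{1-\delta}.
\]
If $\eps<\sqrt2-1$, then $\rho_1<\rho_0$ for all sufficiently small $\delta$.
The test has three steps.
\begin{itemize}
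\item[(1)] Fix points $t_1,\dots,t_d$ with linearly independent $v_{t_i}$. Write
$\hat\theta=f+\langle Y,v\rangle$, where $Y\in\R^d$ is chosen so that
$f(t_1)=\dots=f(t_d)=0$.
\item[(2)] Compute the convex set
$A_f=\{z\in\R^d:\|f+\langle z,v\rangle\|_\infty\le\eps+\delta\}$. If it is
empty, do not reject. Otherwise let $c_f$ be the centre of the smallest
Euclidean ball containing it.
\item[(3)] Reject $H_0$ whenever
\begin{equation}\label{new}
n|Y-c_f|^2<\chi^2_{d,\alpha}(n\rho_0^2),
\end{equation}
the $\alpha$-quantile of the $\chi^2_d$-distribution with non-centrality
$n\rho_0^2$.
\end{itemize}

\begin{theorem}\label{jung}
Assume $\rho_1<\rho_0$ and put $\pi_n=\P(\|Z_1\|_\infty>\delta\sqrt n)$. The
test \eqref{new} has size at most $\alpha+\pi_n$. If $n\ge C\sqrt d$, its power
on $\Theta_\eps$ is at least $1-\beta-\pi_n$.
\end{theorem}

For $Z_1=0$ the test is valid at every sample size and needs $O(\sqrt d)$
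observations. The intersection-union test needs order $d$, by \eqref{niu}. The
term $Z_1$ shows that the gain does not depend on the kernel being singular: for
$\delta>0$, running the test with $\alpha/2$ and $\beta/2$ gives
$n^*(\Theta_\eps)\le C\{\sqrt d+(\E\|Z_1\|_\infty)^2\}$.

\begin{example}
Let $\T$ be the unit ball of $\R^d$, $v_t=t$, $Z_1=0$ and $\delta=0$. This is
the noise of a linear regression fit with an orthonormal design. Here $W$ is of
order $\sqrt d$ and $R$ is bounded. By the results above, $n^*(\Theta_\eps)$ is
of exact order $\sqrt d$ for $\eps<\sqrt2-1$, and of exact order $d$ for
$\eps>\sqrt2-1$.

The gain is visible in moderate dimension. For $d=100$, $\eps=0.2$,
$\alpha=0.05$ and $\beta=0.2$, the test \eqref{iut} needs
$n=(z_\alpha+(\chi^2_{100,0.8})^{1/2})^2/0.64\approx233$. A Cornish--Fisher
approximation of the non-central quantiles gives $n\approx80$ for the test
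\eqref{new}.
\end{example}

{\small
\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Amir, D. (1985). On Jung's constant and related constants in normed linear
spaces. \emph{Pacific J. Math.}, 118:1--15.
\item Berger, R. L. (1982). Multiparameter hypothesis testing and acceptance
sampling. \emph{Technometrics}, 24:295--300.
\item Berger, R. L. (1989). Uniformly more powerful tests for hypotheses
concerning linear inequalities and normal means. \emph{J. Amer. Statist.
Assoc.}, 84:192--199.
\item Blanchard, G., Carpentier, A., and Gutzeit, M. (2018). Minimax Euclidean
separation rates for testing convex hypotheses in $\R^d$. \emph{Electron. J.
Stat.}, 12:3713--3735.
\item Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration
Inequalities}. Oxford University Press.
\item Boulaguiem, Y., et al.\ (2025). Multivariate adjustments for average
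equivalence testing. arXiv:2411.16429.
\item Brown, L. D., Hwang, J. T. G., and Munk, A. (1997). An unbiased test for
the bioequivalence problem. \emph{Ann. Statist.}, 25:2345--2367.
\item Chhor, J., Mukherjee, R., and Sen, S. (2024). Sparse signal detection in
heteroscedastic Gaussian sequence models: sharp minimax rates.
\emph{Bernoulli}, 30; arXiv:2211.08580.
\item Dette, H. and Kokot, K. (2020). Efficient tests for bio-equivalence in
functional data. arXiv:2004.12364.
\item Dette, H., M\"ollenhoff, K., Volgushev, S., and Bretz, F. (2018).
Equivalence of regression curves. \emph{J. Amer. Statist. Assoc.},
113:711--729.
\item Ding, J., Lee, J. R., and Peres, Y. (2012). Cover times, blanket times,
and majorizing measures. \emph{Ann. of Math.}, 175:1409--1471.
\item Fogarty, C. B. and Small, D. S. (2014). Equivalence testing for functional
data with an application to comparing pulmonary function devices. \emph{Ann.
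Appl. Stat.}, 8:2002--2026.
\item Han, T. S. and Verd\'u, S. (1993). Approximation theory of output
statistics. \emph{IEEE Trans. Inform. Theory}, 39:752--772.
\item Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric
Goodness-of-Fit Testing Under Gaussian Models}. Springer, New York.
\item Insolia, L., Ma, Y., Boulaguiem, Y., and Guerrier, S. (2025).
Bioequivalence assessment for locally acting drugs: a framework for feasible and
efficient evaluation. arXiv:2507.22756.
\item Jia, Z. and Polyanskiy, Y. (2025). Testing and estimation in
orthosymmetric Gaussian sequence model. arXiv:2507.16734.
\item Jung, H. (1901). \"Uber die kleinste Kugel, die eine r\"aumliche Figur
einschliesst. \emph{J. Reine Angew. Math.}, 123:241--257.
\item Kania, L., Manole, T., Wasserman, L., and Balakrishnan, S. (2025). Testing
imprecise hypotheses. arXiv:2510.20717.
\item Karlin, S. and Rinott, Y. (1983). M-matrices as covariance matrices of
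multinormal distributions. \emph{Linear Algebra Appl.}, 52/53:419--438.
\item Laska, E. M. and Meisner, M. J. (1989). Testing whether an identified
treatment is best. \emph{Biometrics}, 45:1139--1151.
\item Lehmann, E. L. (1952). Testing multiparameter hypotheses. \emph{Ann. Math.
Statist.}, 23:541--552.
\item Perlman, M. D. and Wu, L. (1999). The emperor's new tests. \emph{Statist.
Sci.}, 14:355--369.
\item Romano, J. P. (2005). Optimal testing of equivalence hypotheses.
\emph{Ann. Statist.}, 33:1036--1047.
\item Schuirmann, D. J. (1987). A comparison of the two one-sided tests
procedure and the power approach for assessing the equivalence of average
bioavailability. \emph{J. Pharmacokinet. Biopharm.}, 15:657--680.
\item Wyner, A. D. (1975). The common information of two dependent random
variables. \emph{IEEE Trans. Inform. Theory}, 21:163--179.
\end{list}}

\appendix
\section{Appendix: proofs}

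We write $\gamma=1-\alpha-\beta>0$ and $x_+=\max(x,0)$. Call $n$
\emph{feasible} for $\Theta$ if some valid test has power at least $1-\beta$ on
$\Theta$.

\subsection{Gaussian processes}\label{A1}

We use the following facts (Boucheron et al., 2013, Chapters 2, 5 and 13). Let
$Y$ be a centred Gaussian process with continuous paths on a compact set, with
standard deviations at most $\varsigma$. A finite set is \emph{$r$-separated} if
$\E(Y(s)-Y(t))^2>r^2$ for any two of its points.
\begin{itemize}
\item[(G1)] For $F=\sup Y$ or $F=\sup|Y|$ and all $z\in\R$, we have
$\E e^{z(F-\E F)}\le e^{z^2\varsigma^2/2}$. In particular
${\rm Var}(F)\le\varsigma^2$.
\item[(G2)] If $\E e^{z\xi_j}\le e^{z^2\varsigma^2/2}$ for all $z>0$ and
$j=1,\dots,m$, then $\E(\max_j\xi_j)_+\le\varsigma\sqrt{2\log(m+1)}$.
\item[(G3)] (Sudakov, Dudley) Let $P(r)$ be the largest size of an $r$-separated
subset of a finite set $S$. There is an absolute constant $L\ge1$ such that, for
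all $r>0$,
\[
L^{-1}r\sqrt{\log P(r)}\le\E\max_SY\le L\int_0^{2\varsigma}\sqrt{\log P(u)}\,du .
\]
\end{itemize}
For a single point, $\E|Z(t)|=\sqrt{2/\pi}\,\sigma(t)$. Together with (G2) this
gives
\begin{equation}\label{w}
\bar\sigma/2\le w(x)\le\min\big(W,\,2\bar\sigma\sqrt x\big),\qquad x\ge1,
\end{equation}
and hence the inequality in \eqref{R}.

Next we check the bound $D(Z)\le d\log5$. Write $Z(t)=\langle G,v_t\rangle$,
where the $v_t$ span $\R^d$, and equip $\R^d$ with the norm whose unit ball is
the convex hull of the vectors $\pm v_t$. By the usual volume argument there is
a set $S$ with $|S|\le5^d$ such that each $v_t$ is within $1/2$ of some $v_s$,
$s\in S$. Then $\|Z\|_\infty\le\max_S|Z|+\|Z\|_\infty/2$, as required.

\smallskip\noindent\textbf{Proof of \eqref{niu}.}
For $\theta\in\Theta_\eps$ the test \eqref{iut} rejects if
$\|Z\|_\infty+z_\alpha\bar\sigma<(1-\eps)\sqrt n$. The upper bound follows from
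Markov's inequality and $\bar\sigma\le2W$. Conversely, power larger than $1/2$
at $\theta=0$ forces $\sqrt n\ge m$, where $m$ is the median of $\|Z\|_\infty$.
We have $m\ge0.67\bar\sigma$, and $W\le m+\bar\sigma$ by (G1). Hence $W\le2.5m$.
\hfill$\Box$

\subsection{Finite dimensional submodels}

Let $S\subset\T$ be finite and let $\xi=(\xi_1,\dots,\xi_d)$ be an orthonormal
basis of the span of $\{Z(t):t\in S\}$ in $L^2$. The function
$v_t=\E[\xi Z(t)]$ is continuous on $\T$. Let $Q_h=N(\sqrt nh,I_d)$, and for a
finitely supported prior $\nu$ on $\R^d$ let $Q_\nu=\int Q_h\,\nu(dh)$.

\begin{lemma}\label{sub}
Fix $f\in C(\T)$ and put $\theta_h=f+\langle h,v\rangle$. If $n$ is feasible for
$\Theta$, then for all finitely supported priors $\nu_0,\nu_1$,
\[
\gamma\le\nu_0(\|\theta_h\|_\infty<1)+\nu_1(\theta_h\notin\Theta)
+\TV(Q_{\nu_0},Q_{\nu_1}).
\]
\end{lemma}

\noindent\textbf{Proof.}
We have $Z=\langle\xi,v\rangle+Z^\perp$ with $Z^\perp$ independent of $\xi$.
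Under $\theta_h$,
\[
\hat\theta=f+n^{-1/2}\big(\langle\xi+\sqrt nh,v\rangle+Z^\perp\big).
\]
Thus $\hat\theta$ is generated from $\xi+\sqrt nh\sim Q_h$ by a randomization
that does not depend on $h$. The same holds for the individual curves. Indeed,
their covariance with $\xi$ is the same within each sample, so replacing $\xi$
by $\xi+\sqrt nh$ changes only $\mu_1$ and $\mu_2$. It remains to note that the
average rejection probability is at most $\alpha+\nu_0(\|\theta_h\|_\infty<1)$
under $\nu_0$, and at least $1-\beta-\nu_1(\theta_h\notin\Theta)$ under $\nu_1$.
\hfill$\Box$

\smallskip
The densities $\ell_h=dQ_h/dQ_0$ satisfy
$\int\ell_h\ell_{h'}\,dQ_0=e^{n\langle h,h'\rangle}$. Therefore
\begin{equation}\label{chi}
1+4\TV(Q_\nu,Q_0)^2\le\iint e^{n\langle h,h'\rangle}\nu(dh)\nu(dh').
\end{equation}

Given an alternative $\theta_1$, let $e(t)=1$ if $\theta_1(t)\ge0$, and
$e(t)=-1$ otherwise. Take $S=\{t_0\}$, where $t_0$ maximizes $\sigma/\Delta$. A
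shift $h$ with $|h|=1/\bar\sigma_1$ moves $\theta_1(t_0)$ to the boundary point
$e(t_0)$. The Neyman--Pearson lemma gives
\begin{equation}\label{two}
n^*(\{\theta_1\})\ge(z_\alpha+z_\beta)^2\bar\sigma_1^2 .
\end{equation}

Our priors consist of conditional means given the location of a maximum.

\begin{lemma}\label{cond}
Let $Y(t)=c(t)Z(t)$, $t\in S$, for deterministic real $c(t)$, with standard
deviations at most $\varsigma$. Let $\tau$ be the first maximizer of $Y$ in a
fixed ordering of $S$. For each $s$ with $q_s=\P(\tau=s)>0$ put
\[
h_s=\E[\xi\mid\tau=s],\qquad
u_s(t)=\E[Z(t)\mid\tau=s]=\langle h_s,v_t\rangle\quad(t\in\T).
\]
Then
\begin{itemize}
\item[(i)] $\sum_sq_se^{\langle z,h_s\rangle}\le e^{|z|^2/2}$ for all
$z\in\R^d$;
\item[(ii)] $\sum_sq_se^{b|h_s|^2}\le|S|^{2b}$ for $0\le b\le1/2$;
\item[(iii)] $\E\big(\E\max_S|Y|-c(\tau)u_\tau(\tau)\big)_+\le2\varsigma$.
\end{itemize}
\end{lemma}

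\noindent\textbf{Proof.}
The two expressions for $u_s$ agree because $\tau$ is a function of $\xi$. Part
(i) is Jensen's inequality. Keeping one term in (i) and taking $z=h_s$ gives
$|h_s|^2\le2\log(1/q_s)$. Hence the sum in (ii) is at most
$\sum_sq_s^{1-2b}\le|S|^{2b}$.

For (iii) let $F=\max_SY$ and $F'=\max_S(-Y)$, which have the same law. By (G1),
\[
\E\max_S|Y|=\E F+\tfrac12\E|F-F'|\le\E F+\varsigma .
\]
Finally $c(\tau)u_\tau(\tau)=\E[F\mid\tau]$, and
$\E\,|\E[F\mid\tau]-\E F|\le\varsigma$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{wide}}

Since $\eps>\sqrt2-1$, we have $\sqrt2(1-\eps)<2\eps$. We can therefore fix
$\delta>0$, depending only on $\gamma$ and $\eps$, such that
\begin{equation}\label{delta}
19L\sqrt\delta<\gamma,\qquad
(1-\eps)\big(\sqrt2+3\sqrt\delta\big)\le2\eps\big(1-3\sqrt\delta\big).
\end{equation}
Put $\eta=\delta/\sqrt{\log(2R)}\le\delta$ and $\lambda=\delta^{1/\eta}$.

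\smallskip\noindent\textbf{Step 1: choice of a scale.}
The function $w$ is bounded and constant on the intervals
$[\log m,\log(m+1))$. Hence $w(x)x^{-\eta}$ attains its maximum over
$[1,\infty)$ at some point $x$. With $\omega=w(x)$ we have
\begin{equation}\label{scale}
w(x')\le(x'/x)^\eta\,\omega\qquad\text{for all }x'\ge1 .
\end{equation}
Taking $x'=D(Z)$ gives $\omega\ge(x/D(Z))^\eta W/2$. By \eqref{w} we have
$x\ge\omega^2/(4\bar\sigma^2)$, and so $x/D(Z)\ge(\omega/(2RW))^2$. Therefore
$(\omega/W)^{1-2\eta}\ge(2R)^{-2\eta}/2$. As $\eta\le1/4$, this implies
$\omega\ge(2R)^{-4\eta}W/4$. By the choice of $\eta$,
\[
\lambda\omega^2\ge W^2\exp\big(-C\sqrt{\log R}\,\big).
\]
It is thus enough to prove that $n^*(\Theta_\eps)\ge\lambda\omega^2/C$.

Put $y=\lambda x$. If $y<8\log(1/\delta)$, then
$\bar\sigma^2\ge\omega^2/(4x)\ge\lambda\omega^2/C$, and the claim follows from
\eqref{two} with $\theta_1=0$. From now on let $y\ge8\log(1/\delta)\ge2$. Then
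\eqref{scale} and \eqref{w} give
\begin{equation}\label{steep}
w(2x)\le(1+\delta)\omega,\qquad w(y)\le\delta\omega,\qquad
\bar\sigma\le2\delta\omega .
\end{equation}
In words, $w$ is almost flat above the scale $x$ and negligible at the scale
$y$.

\smallskip\noindent\textbf{Step 2: a coarse net.}
Let $M=\lfloor e^y\rfloor\ge e^{y/2}$ and $r=2L\delta\omega/\sqrt y$. If $\T$
contained $M$ points that are $r$-separated for $Z$, then (G3) would give
$w(y)\ge\sqrt2\,\delta\omega$, contradicting \eqref{steep}. So there is a
maximal $r$-separated set $N$, and $|N|<e^y$. For each $t$ choose $\pi(t)\in N$
with $\E(Z(t)-Z(\pi(t)))^2\le r^2$. For a function $u$ on $\T$ write
$u^\circ(t)=u(t)-u(\pi(t))$.

\smallskip\noindent\textbf{Step 3: a random family of alternatives.}
Choose $S$ with $|S|\le e^x$ and $\E\max_S|Z|=\omega$, and apply
Lemma~\ref{cond} with $c\equiv1$. From now on $s$ ranges over the points with
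$q_s>0$. Let $Z^{(1)},\dots,Z^{(M)}$ be independent copies of $Z$, with
maximizers $\tau_1,\dots,\tau_M$ on $S$, and put
\[
U_i=u_{\tau_i}=\E[Z^{(i)}\mid\tau_1,\dots,\tau_M],\qquad
I=\big\{i:\max_N|U_i|\le\sqrt\delta\,\omega\big\}.
\]
By Jensen's inequality, $\E\max_N|U_i|\le w(y)\le\delta\omega$. Hence
\begin{equation}\label{e1}
\E\big(1-|I|/M\big)\le\sqrt\delta .
\end{equation}

\smallskip\noindent\textbf{Step 4: the diameter of the family.}
For each ordered pair $(s,s')$ choose a point of $\T$ at which $u_s-u_{s'}$ is
maximal. These points form a deterministic set $S_2$ with $|S_2|\le e^{2x}$. Let
\[
A=\max_{i,j\le M}\max_{t\in S_2}\big(U_i^\circ(t)-U_j^\circ(t)\big),\qquad
F_{ij}=\max_{t\in S_2}\big(Z^{(i)}-Z^{(j)}\big)^\circ(t).
\]
For $i\ne j$ the process $Z^{(i)}-Z^{(j)}$ has the law of $\sqrt2Z$. By
\eqref{steep},
\[
\E F_{ij}=\sqrt2\,\E\max_{S_2}Z^\circ\le\sqrt2\,\big(w(2x)+w(y)\big)
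\le\sqrt2(1+2\delta)\omega .
\]
The process $(Z^{(i)}-Z^{(j)})^\circ$ has standard deviations at most
$\sqrt2\,r$. Jensen's inequality, (G1) and (G2) therefore give
\[
\E\big(A-\sqrt2\omega\big)_+\le\E\big(\max_{i,j}F_{ij}-\sqrt2\omega\big)_+
\le2\sqrt2\,\delta\omega+2\sqrt2\,r\sqrt y\le9L\delta\omega .
\]
Consequently the event $\Omega_0=\{A\le(\sqrt2+\sqrt\delta)\omega\}$ satisfies
\begin{equation}\label{e2}
\P(\Omega_0^c)\le9L\sqrt\delta .
\end{equation}

For $I\ne\emptyset$ define the continuous envelope $g=\max_{i\in I}U_i$. If
$i,j\in I$, the maximum of $U_i-U_j$ is attained in $S_2$, so it is at most
$A+2\sqrt\delta\,\omega$. On $\Omega_0$ we obtain
\begin{equation}\label{diam}
0\le g(t)-U_j(t)\le\big(\sqrt2+3\sqrt\delta\big)\omega
\qquad(t\in\T,\ j\in I).
\end{equation}

\smallskip\noindent\textbf{Step 5: a fresh draw exceeds the envelope.}
Let $B(s)=\max_{i\le M}U_i^\circ(s)$. For fixed $s$, Jensen's inequality and
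(G2) give $\E B(s)_+\le2r\sqrt y=4L\delta\omega$. Define the random set
\[
S_0=\big\{s:\ u_s(s)\ge(1-\sqrt\delta)\omega,\ \
B(s)\le\sqrt\delta\,\omega\big\}.
\]
By Lemma~\ref{cond}(iii), \eqref{steep} and Markov's inequality,
\begin{equation}\label{e3}
\E\sum_{s\notin S_0}q_s\le4\sqrt\delta+4L\sqrt\delta .
\end{equation}
Since $g(s)\le B(s)+\sqrt\delta\,\omega$, we have
\begin{equation}\label{gap}
u_s(s)-g(s)\ge\big(1-3\sqrt\delta\big)\omega\qquad(s\in S_0).
\end{equation}

\smallskip\noindent\textbf{Step 6: the two priors are indistinguishable.}
Put $a=(1-\eps)/((1-3\sqrt\delta)\omega)\le2/\omega$. Let $\nu_0$ give mass
$q_s$ to $ah_s$, and let $\nu_1$ be the empirical distribution of
$ah_{\tau_1},\dots,ah_{\tau_M}$. Suppose that $n\le\lambda\omega^2/32$, so that
$na^2\le\lambda/8$. The density of $Q_{\nu_1}$ with respect to $Q_0$ is an
average of $M$ independent and identically distributed terms, and its mean is
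the density of $Q_{\nu_0}$. By the Cauchy--Schwarz inequality and
Lemma~\ref{cond}(ii),
\begin{equation}\label{e4}
\E\,\TV(Q_{\nu_0},Q_{\nu_1})
\le\Big(\frac1M\sum_sq_se^{na^2|h_s|^2}\Big)^{1/2}
\le\Big(\frac{e^{y/4}}M\Big)^{1/2}\le e^{-y/8}\le\delta .
\end{equation}

\smallskip\noindent\textbf{Step 7: conclusion.}
Fix a realization in $\Omega_0$ with $I\ne\emptyset$, and take $f=\eps-ag$. The
parameter belonging to $ah_s$ is $\eps+a(u_s-g)$. For $s\in S_0$ its value at
$s$ is at least $1$ by \eqref{gap}, so it lies in $H_0$. For $s=\tau_j$ with
$j\in I$, it takes values in $[-\eps,\eps]$ by \eqref{diam} and \eqref{delta},
so it lies in $\Theta_\eps$. If $n$ is feasible, Lemma~\ref{sub} gives
\[
\gamma\le\sum_{s\notin S_0}q_s+\Big(1-\frac{|I|}M\Big)
+\TV(Q_{\nu_0},Q_{\nu_1})+\mathbf 1_{\Omega_0^c}.
\]
For all other realizations the right-hand side is at least $1$, so the
inequality always holds. Taking expectations and using \eqref{e1}, \eqref{e2},
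\eqref{e3} and \eqref{e4}, we get $\gamma\le19L\sqrt\delta$. This contradicts
\eqref{delta}. Hence no $n\le\lambda\omega^2/32$ is feasible.
\hfill$\Box$

\subsection{Proof of Theorem \ref{single}}

At $\theta_1$ the test \eqref{iut} rejects if
$\|Z/\Delta\|_\infty+z_\alpha\bar\sigma_1<\sqrt n$. Markov's inequality gives
$\niu(\{\theta_1\})\le CW_1^2$.

For the lower bounds put $\zeta=Z/\Delta$, let $n$ be feasible for
$\{\theta_1\}$, and choose $S$ with $|S|\le e^{D_1}$ and
$\E\max_S|\zeta|\ge W_1/2$. By \eqref{two}, $\bar\sigma_1^2\le Cn$.

\smallskip\noindent\textbf{Part (a).}
If $\bar\sigma_1\ge\gamma W_1/16$, there is nothing more to prove. Otherwise
apply Lemma~\ref{cond} with $c=e/\Delta$. By part (iii) of the lemma,
$e(\tau)u_\tau(\tau)\ge\Delta(\tau)W_1/4$ with probability at least
$1-\gamma/2$. With $a=4/W_1$, the function $\theta_1+au_\tau$ then lies in
$H_0$.

Let $\nu_0$ be the law of $ah_\tau$, let $\nu_1$ be the point mass at $0$, and
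let $f=\theta_1$. Lemma~\ref{sub} gives $\TV(Q_{\nu_0},Q_0)\ge\gamma/2$. Put
$b=na^2$. If $b\le1$, then \eqref{chi} and Lemma~\ref{cond}(i), (ii) yield
\[
1+\gamma^2\le\sum_{s,s'}q_sq_{s'}e^{b\langle h_s,h_{s'}\rangle}
\le\sum_sq_se^{b^2|h_s|^2/2}\le e^{b^2D_1}.
\]
Thus $b^2\ge\log(1+\gamma^2)/D_1$, and this also holds trivially if $b>1$. Since
$b=16n/W_1^2$, the assertion follows.

\smallskip\noindent\textbf{Part (b).}
We first show that every $r$-separated set $P$ for $\zeta$ satisfies
\begin{equation}\label{sud}
r^2\log|P|\le Cn .
\end{equation}
We may assume $|P|\ge2$, so that $r<2\bar\sigma_1$. Let $\varsigma_t$ be the
standard deviation of $\zeta(t)$. At most one point of $P$ has
$\varsigma_t\le r/2$, and we discard it. We group the other points according to
the sign $e(t)$ and according to intervals of length $r/2$ for $\varsigma_t$.
There are at most $4\bar\sigma_1/r$ groups, so the largest group $P'$ has
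$m\ge|P|r/(8\bar\sigma_1)$ elements. On $P'$ the values $\varsigma_t$ exceed
$r/2$ and differ by at most $r/2$. In particular, their ratios are at most $2$.

Let $K$ be the covariance matrix of $\zeta$ on $P'$ and let $J=K^{-1}$. For
$s\ne t$ we have $J_{st}\le0$ by total positivity, and
\[
\varsigma_s\varsigma_t-K_{st}
=\tfrac12\big\{\E(\zeta(s)-\zeta(t))^2-(\varsigma_s-\varsigma_t)^2\big\}
\ge\tfrac38r^2 .
\]
We now use a version of Foster's identity for electrical networks, which Ding
et al.\ (2012) used in a similar way for the Gaussian free field:
\[
m={\rm tr}(JK)=\sum_{s,t}J_{st}\varsigma_s\varsigma_t
+\sum_{s\ne t}|J_{st}|\,(\varsigma_s\varsigma_t-K_{st}).
\]
Both sums are non-negative. So the first is at most $m$, and
$\sum_{s\ne t}|J_{st}|\le8m/(3r^2)$. Consequently
\[
\sum_sJ_{ss}\varsigma_s^2\le m+\frac{8m}{3r^2}\max_s\varsigma_s^2 .
\]
Dividing by $\min_s\varsigma_s^2$ gives $\sum_sJ_{ss}\le15m/r^2$. Hence the set
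$P''=\{s\in P':J_{ss}\le30/r^2\}$ has at least $m/2$ elements.

Consider the submodel built on $P'$. The vectors $v_t/\Delta(t)$, $t\in P'$, are
a basis with Gram matrix $K$. Their dual basis $(h^s)_{s\in P'}$ has Gram matrix
$J$. Let $e$ be the common value of $e(t)$ on $P'$. The function
$\theta_1+e\langle h^s,v\rangle$ has modulus $1$ at $s$, so it lies in $H_0$.
Take $\nu_0$ uniform on $\{eh^s:s\in P''\}$. Since $J_{st}\le0$ for $s\ne t$,
Lemma~\ref{sub} and \eqref{chi} give
\[
4\gamma^2\le e^{30n/r^2}/|P''| .
\]
Therefore
\[
r^2\log|P|\le30n+r^2\log\frac{4\bar\sigma_1}{\gamma^2r}
\le30n+\frac{16\bar\sigma_1^2}{\gamma^4}\le Cn,
\]
which is \eqref{sud}.

Finally, (G3) applied to the differences $\zeta(t)-\zeta(t_0)$, for a fixed
$t_0\in S$, gives
\[
\frac{W_1}2\le\E\max_S|\zeta|\le\bar\sigma_1
+2L\int_0^{2\bar\sigma_1}\min\Big(\sqrt{D_1},\frac{C\sqrt n}r\Big)dr .
\]
The range $r\le W_1/(8L\sqrt{D_1})$ contributes at most $W_1/4$ to the
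right-hand side. The remaining range contributes at most $C\sqrt n\log R_1$.
Thus $W_1\le C\sqrt n\log R_1$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{jung}}

We condition on $Z_1$ and assume that $\|Z_1\|_\infty\le\delta\sqrt n$, which
fails with probability $\pi_n$. Put $\theta'=\theta+Z_1/\sqrt n$ and decompose
$\theta'=f+\langle h,v\rangle$ as in step (1) of the test. Then $\hat\theta$ has
the same remainder $f$, and $Y=h+G/\sqrt n$. In particular, $f$ and $c_f$ are
fixed, and $n|Y-c_f|^2$ has a $\chi^2_d$-distribution with non-centrality
$n|h-c_f|^2$. This family is stochastically increasing in the non-centrality.

By \eqref{iso}, the compact convex set $A_f$ has Euclidean diameter at most
$2(\eps+\delta)/(1-\delta)$. Jung's theorem states that the smallest ball
containing a non-empty compact subset of $\R^d$ has radius at most $1/\sqrt2$
times the diameter, and that its centre lies in the convex hull. So if
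$A_f\ne\emptyset$, then $c_f\in A_f$ and $|z-c_f|\le\rho_1$ for all $z\in A_f$.
The map $f\mapsto c_f$ is measurable, because $A_f$ is upper semicontinuous in
$f$ and the centre depends continuously on the set in the Hausdorff metric.

Suppose that $\theta$ lies in $H_0$ and $A_f\ne\emptyset$. Then
\[
1-\delta\le\|\theta'\|_\infty
\le\|f+\langle c_f,v\rangle\|_\infty+|h-c_f|\le\eps+\delta+|h-c_f| .
\]
Thus $|h-c_f|\ge\rho_0$, and the conditional rejection probability is at most
$\alpha$.

If $\theta\in\Theta_\eps$, then $h\in A_f$ and hence $|h-c_f|\le\rho_1$. A
$\chi^2_d$-variable with non-centrality $\mu\le n$ has mean $d+\mu$ and variance
at most $2d+4n$. By Chebyshev's inequality the conditional power is at least
$1-\beta$ as soon as
\[
n(\rho_0^2-\rho_1^2)\ge\big(\alpha^{-1/2}+\beta^{-1/2}\big)\sqrt{2d+4n}.
\]
This holds for $n\ge C\sqrt d$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

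Part (b) follows from Theorem~\ref{wide}, \eqref{niu} and \eqref{R}. The upper
bound in part (a) follows from \eqref{niu} and Theorem~\ref{single}(a) with
$\theta_1=0\in\Theta_\eps$.

For the lower bound in (a), fix $\delta\in(0,1)$ with $\rho_1<\rho_0$ and put
$d=\lfloor D/\log(3/\delta)\rfloor$. If $d=0$, the bound follows from
$\Lambda\ge1$. Otherwise take a $\delta$-net of the unit sphere of $\R^d$ with
at most $(3/\delta)^d\le e^D$ points. For $\T=\{1,\dots,p\}$ let $v_t$ run
through this net, with repetitions if necessary. For $\T=[0,1]$ let $v$ be a
polygonal path through the net.

In both cases $Z(t)=\langle G,v_t\rangle$ is $\delta$-isotropic of rank $d$, and
$|Z|$ attains its maximum at a net point, so that $D(Z)\le D$. Moreover
$W\ge(1-\delta)\E|G|$. Hence $\niu(\Theta_\eps)\ge d/C$ by \eqref{niu}, while
$n^*(\Theta_\eps)\le C\sqrt d$ by Theorem~\ref{jung} with $Z_1=0$. The ratio is
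at least $\sqrt D/C$.
\hfill$\Box$

\end{document}
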